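\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathcal{Z}}
\newcommand{\ID}{\mathbb{D}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\dbar}{\bar\partial}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Athm}{Theorem}
\renewcommand{\theAthm}{\Alph{Athm}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Bergman interpolation and the $\bar\partial$-equation]
      {A Short Proof of the $\bar\partial$ Criterion\\
       for Interpolation in the Bergman Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30H20; Secondary 30E05, 32W05}
\keywords{Bergman space, interpolating sequence, d-bar equation}

\begin{abstract}
Luecking proved that a sequence $\Z$ in the unit disk is interpolating for
the Bergman space $A^p$, $1\le p<\infty$, exactly when it is separated and
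the equation
\[
   (1-|z|^2)\dbar u=f
\]
can be solved with bounds in $L^p(e^{pk_\Z}\,dA)$, where $k_\Z$ is an
explicit function built from $\Z$. We give a short, self-contained proof.
The weighted equation is solved by applying the unweighted solution operator
twice and the interpolation hypothesis once. No densities, perturbations,
extremal functions or theorems on zero sets are needed.

The same argument gives the version of the theorem for $p<1$ and the version
for the standard weighted Bergman spaces.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Write $\ID$ for the unit disk, $dA$ for area measure, and
$\rho(z)=1-|z|^2$. For $0<p<\infty$, the Bergman space $A^p$ consists of the
analytic members of $L^p=L^p(\ID,dA)$. Given a sequence $\Z$ in $\ID$, let
$l^p(\Z)$ be the space of all $c=(c_a)_{a\in\Z}$ with
\[
   \|c\|_{l^p}^p=\sum_{a\in\Z}|c_a|^p\rho(a)^2<\infty .
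\]
One calls $\Z$ \emph{interpolating for $A^p$} when restriction to $\Z$ is a
continuous surjection from $A^p$ to $l^p(\Z)$. One calls it \emph{separated}
when the hyperbolic distances between its terms have a positive lower bound.

Interpolating sequences were described in terms of a density by Seip
\cite{Sei93} and Schuster \cite{Sch97}. Luecking \cite{Lue03} found a
different description. It uses the function
\[
   k_\Z=\sum_{a\in\Z}k_a,\qquad
   k_a(z)=\frac{|z|^2}{2}\,\frac{\rho(a)^2}{|1-\bar az|^2},
\]
from his work on zero sequences \cite{Lue96}. Put
$\|f\|_{p,\Z}=\|fe^{k_\Z}\|_p$, let $L^p_\Z$ be the space where this is
finite, and consider the equation
\begin{equation}\label{eq:dbar}
   \rho\,\dbar u=f\quad\text{in }\ID .
\end{equation}
Here $\dbar=\frac12(\partial_x+i\partial_y)$, and a solution is a locally
integrable function satisfying \eqref{eq:dbar} in the sense of
distributions. Our purpose is to give a simple proof of the main theorem of
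\cite{Lue03}.

\begin{Athm}[Luecking]\label{thm:A}
Let $1\le p<\infty$. For a sequence $\Z$ in $\ID$ the following are
equivalent.
\begin{enumerate}
\item[(i)] $\Z$ is interpolating for $A^p$.
\item[(ii)] $\Z$ is separated, and for some constant $B$ every $f\in L^p_\Z$
admits a solution $u$ of \eqref{eq:dbar} with
$\|u\|_{p,\Z}\le B\|f\|_{p,\Z}$.
\end{enumerate}
\end{Athm}

The difficult implication is from (i) to (ii), and \cite{Lue03} proves it in
two ways. The first combines a stability theorem for interpolating
sequences, a perturbation theorem for zero sequences and an extremal
problem. These produce a family of analytic functions with controlled
growth, from which a solution kernel is assembled by a partition of unity.
The second combines Seip's density theorem with the weighted $\dbar$
estimates of Ortega-Cerd\`a \cite{Ort02}. Luecking later extended the
theorem to sequences that are not separated \cite{Lue14a} and to more
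general weights \cite{Lue14b}. Those papers simplify the passage from the
density condition to (ii), but they reach the density condition through
perturbation and an extremal problem. Thus all these proofs rest on the fact
that an interpolating sequence satisfies a strict inequality, with room to
spare.

That fact turns out to be unnecessary. There is an analytic function $\Psi$,
vanishing on $\Z$, whose modulus is comparable to $e^{k_\Z}$ away from $\Z$.
We solve $\rho\,\dbar v=\Psi f$ in \emph{unweighted} $L^p$, choose $h\in A^p$
that agrees with $v$ on $\Z$, and take
\[
   u=(v-h)/\Psi .
\]
The only obstacle is that $v$ need not have values at points. A second
unweighted solution supplies these values, and it also controls the division
by $\Psi$.

Several ingredients are borrowed, although we prove them here. The function
$\Psi$ and the estimate of its modulus come from \cite{Lue96,Lue03}, and the
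proof that (ii) implies (i) is the customary one, as in \cite{Lue03}. The
unweighted solution kernel is classical \cite{Cha80,BA82} and also appears
in \cite{Lue03}. Our scheme is a quantitative form of the familiar
cohomological argument based on the exact sequence
$0\to\Psi\mathcal O\to\mathcal O\to\mathcal O/\Psi\mathcal O\to0$. What this
note adds is the observation that the scheme proves the difficult
implication directly. Apart from basic complex and functional analysis, the
proof of Theorem~\ref{thm:A} quotes only the Hardy--Littlewood maximal
theorem.

Section~\ref{sec:background} contains three elementary lemmas.
Sections~\ref{sec:easy} and~\ref{sec:hard} prove the two implications of
Theorem~\ref{thm:A}. The last two sections are not needed for that theorem.
They treat the extensions stated in \cite{Lue03}, to $p<1$ in
section~\ref{sec:small} and to the measures $\rho^\alpha dA$ in
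section~\ref{sec:weights}.

\section{Notation and three lemmas}\label{sec:background}

Let $M_a(z)=(a-z)/(1-\bar az)$. The pseudo-hyperbolic distance is
$\psi(z,a)=|M_a(z)|$, and $D(a,R)=\{z:\psi(z,a)<R\}$. Separation means the
same thing for $\psi$ as for the hyperbolic distance. Each $M_a$ is an
involution preserving $\psi$, and
\[
   \rho(z)|M_a'(z)|=\rho(M_a(z))=\frac{\rho(a)\rho(z)}{|1-\bar az|^2}.
\]
We write $X\asymp Y$ if $Y/C\le X\le CY$, and $|E|$ for the area of $E$. For
fixed $R<1$ we have $|M_a'(\zeta)|\asymp\rho(a)$ when $|\zeta|<R$, and hence
$|D(a,R)|\asymp\rho(a)^2$. Functions with $\dbar H=0$ on an open set are
identified there with their analytic representatives (Weyl's lemma).

\begin{lemma}\label{lem:local}
Let $0<p<\infty$ and $0<r\le1/4$. If $H$ is analytic in $D(a,2r)$, then
\[
   |H(a)|^p+\sup_{D(a,r)}\left|\frac{H-H(a)}{M_a}\right|^p
   \le\frac{C_{p,r}}{\rho(a)^2}\int_{D(a,2r)}|H|^p\,dA .
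\]
\end{lemma}

\begin{proof}
Put $G=H\circ M_a$ and $S=\max_{|\zeta|\le r}|G(\zeta)|$. Since $|G|^p$ is
subharmonic, $S^p\le(\pi r^2)^{-1}\int_{|\zeta|<2r}|G|^p\,dA$. A change of
variables bounds this by the right side above. By the maximum principle,
$|G(\zeta)-G(0)|\le 2S|\zeta|/r$ for $|\zeta|\le r$.
\end{proof}

Suppose $\Z$ is interpolating for $A^p$. Its terms are then distinct, and
the open mapping theorem gives an \emph{interpolation constant} $M$: each
$c\in l^p(\Z)$ is the restriction of some $h\in A^p$ with
$\|h\|_p\le M\|c\|_{l^p}$. Take $c$ equal to $1$ at $a$ and $0$ elsewhere.
If another point $b$ of $\Z$ lies in $D(a,1/4)$, Lemma~\ref{lem:local}
applied to $h$ gives $\psi(a,b)^{-1}\le C_pM$. So \emph{interpolating
sequences are separated}.

From now on $\Z$ is separated and $k=k_\Z$. Fix $0<r\le1/4$ so that the
disks $D_a=D(a,2r)$, $a\in\Z$, are disjoint, and define
\[
   \mu(z)=\begin{cases}
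            M_a(z), & z\in D_a,\ a\in\Z,\\
            1,      & z\notin\bigcup_a D_a .
          \end{cases}
\]
Then $|\mu|\le1$ everywhere, and $|\mu|\ge r$ outside the smaller disks
$D(a,r)$. Through section~\ref{sec:hard}, constants $C$ depend only on $p$
and $r$. Summing Lemma~\ref{lem:local} over $a\in\Z$ gives the following.

\begin{corollary}\label{cor:trace}
Let $0<p<\infty$, and let $H\in L^p$ be analytic in every $D_a$. Then
$\bigl\|H|_\Z\bigr\|_{l^p}\le C\|H\|_p$. If $H$ vanishes on $\Z$, then also
$\|H/\mu\|_p\le C\|H\|_p$. \qed
\end{corollary}

The next lemma contains all that we need to know about the weight.

\begin{lemma}\label{lem:Psi}
The function $k$ is continuous, and there is an analytic function $\Psi$ in
$\ID$ with
\begin{equation}\label{eq:Psi}
   |\Psi|\asymp|\mu|e^{k}.
\end{equation}
In particular $\Psi$ vanishes only on $\Z$, and $\Psi/\mu$ is analytic and
zero-free in each $D_a$.
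\end{lemma}

\begin{proof}
For each $z\in\ID$ the disks $D(M_z(a),2r)$, $a\in\Z$, are disjoint. Adding
their areas gives
\begin{equation}\label{eq:area}
   \sum_{a\in\Z}\bigl(1-\psi(z,a)^2\bigr)^2\le C .
\end{equation}
The case $z=0$ shows that the series for $k$ converges locally uniformly.
Let
\[
   E_a(z)=M_a(z)\exp\left(\frac{\rho(a)}2\,\frac{1+\bar az}{1-\bar az}\right),
   \qquad s(t)=te^{(1-t^2)/2}.
\]
The real part of $(1+\bar az)/(1-\bar az)$ equals
$(\rho(z)+|z|^2\rho(a))/|1-\bar az|^2$, so that
$|E_a(z)|=s(\psi(z,a))e^{k_a(z)}$. Moreover, for $0<t<1$,
\[
   0\le-2\log s(t)=\sum_{n\ge2}\frac{(1-t^2)^n}{n}\le\frac{(1-t^2)^2}{t^2}.
\]
Consider $\sigma(z)=\prod_a s(\psi(z,a))$. By \eqref{eq:area}, the factors
with $\psi(z,a)\ge2r$ have product between $1/C$ and $1$. There is at most
one other factor, and it lies between $|\mu(z)|$ and $\sqrt e\,|\mu(z)|$.
Hence $\sigma\asymp|\mu|$. The partial products of $\prod_aE_a$ are bounded
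in modulus by $e^k$, and their moduli tend to $\sigma e^k$. By Montel's
theorem a subsequence converges to an analytic $\Psi$ with
$|\Psi|=\sigma e^k$.
\end{proof}

Finally we need the unweighted estimate, which is Theorem~\ref{thm:A} for
the empty sequence. For an integer $m\ge2$ put
\[
   TF(z)=\int_\ID K(z,w)F(w)\,dA(w),\qquad
   K(z,w)=\frac{\rho(w)^{m-1}}{\pi(z-w)(1-\bar wz)^m}.
\]
Until section~\ref{sec:small} we take $m=2$.

\begin{lemma}\label{lem:T}
If $F\rho^{m-1}\in L^1$, then $TF$ is locally integrable and
$\rho\,\dbar(TF)=F$. For $1\le p<\infty$, the operator $T$ is bounded on
$L^p$.
\end{lemma}

\begin{proof}
The function $(\rho(w)/(1-\bar wz))^m$ is analytic in $z$ and equals $1$ at
$z=w$. Hence $\dbar_zK(z,w)$ is the point mass at $w$ divided by $\rho(w)$.
For $z$ in a compact set, $|K(z,w)|$ is at most a constant times
$\rho(w)^{m-1}/|z-w|$, so Fubini's theorem gives the first assertion.

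Since $|1-\bar wz|$ is at least $|z-w|$ and at least $\rho(w)/2$, we have
\begin{equation}\label{eq:P}
   |K(z,w)|\le 3^mP_m(z,w),\qquad
   P_N(z,w)=\frac{1}{\rho(w)|z-w|}\left(1+\frac{|z-w|}{\rho(w)}\right)^{-N}.
\end{equation}
For fixed $w$ and $N>1$, $P_N$ is a decreasing function of $|z-w|$ whose
integral over $z\in\IC$ is $2\pi/(N-1)$. It is therefore a superposition of
indicator functions of disks centered at $w$, and
\begin{equation}\label{eq:max}
   \int_\ID P_N(z,w)|g(z)|\,dA(z)\le\frac{2\pi}{N-1}\,g^*(w).
\end{equation}
Here $g$ is extended by zero outside $\ID$, and $g^*(w)$ is the supremum of
the means of $|g|$ over Euclidean disks centered at $w$. The conjugate
exponent satisfies $1<p'\le\infty$, so the maximal theorem
\cite[Chapter~I, \S1]{Ste70} gives $\|g^*\|_{p'}\le C\|g\|_{p'}$. Thus
\[
   \int_\ID|TF|\,|g|\,dA\le C\int_\ID|F|\,g^*\,dA\le C\|F\|_p\|g\|_{p'}
\]
for all $g\in L^{p'}$, which proves the second assertion.
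\end{proof}

\section{Interpolating prescribed values}\label{sec:easy}

We begin with the routine half of Theorem~\ref{thm:A}.

\begin{theorem}\label{thm:easy}
Let $1\le p<\infty$. If $\Z$ satisfies \textup{(ii)} with constant $B$, then
it is interpolating for $A^p$ with constant at most $C(1+B)$.
\end{theorem}

\begin{proof}
Restriction to $\Z$ is continuous by Corollary~\ref{cor:trace}. Fix a smooth
function $\beta$, compactly supported in $|\zeta|<2r$ and equal to $1$ for
$|\zeta|\le r$. Given $c\in l^p(\Z)$, put
\[
   g=\sum_{a\in\Z}c_a\,\beta\circ M_a,\qquad
   G=\sum_{a\in\Z}|c_a|\chi_{D_a}.
\]
Then $\|G\|_p\le C\|c\|_{l^p}$. Since $\rho|M_a'|\le1$, we also have
$|g|+\rho|\dbar g|\le CG$. The function $f=\rho\,\dbar g/\Psi$ vanishes in
each $D(a,r)$, so \eqref{eq:Psi} gives $|f|e^k\le CG$.

Let $u$ be the solution of \eqref{eq:dbar} provided by (ii). Then
$h=g-\Psi u$ is analytic, and
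\[
   \|h\|_p\le\|g\|_p+C\|u\|_{p,\Z}\le C(1+B)\|c\|_{l^p}.
\]
In $D(a,r)$ the function $u$ is analytic and $g=c_a$. Hence $h(a)=c_a$.
\end{proof}

\section{Solving the $\dbar$-equation}\label{sec:hard}

Interpolating sequences are separated, so the next result completes the
proof of Theorem~\ref{thm:A}.

\begin{theorem}\label{thm:hard}
Let $1\le p<\infty$, and let $\Z$ be interpolating for $A^p$ with constant
$M$. Then every $f\in L^p_\Z$ admits a solution of \eqref{eq:dbar} with
$\|u\|_{p,\Z}\le C(1+M)\|f\|_{p,\Z}$.
\end{theorem}

\begin{proof}
By \eqref{eq:Psi} we have $|\Psi f|\le|\Psi f/\mu|\le C|f|e^k$. By
Lemma~\ref{lem:T}, the functions
\[
   v=T(\Psi f),\qquad v_1=T(\Psi f/\mu),\qquad H=v-\mu v_1
\]
all have $L^p$ norm at most $C\|f\|_{p,\Z}$. In each $D_a$ the function
$\mu$ is analytic, so there
\[
   \rho\,\dbar H=\Psi f-\mu\cdot\Psi f/\mu=0 .
\]
Thus $H$ is analytic in each $D_a$. By Corollary~\ref{cor:trace} and the
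hypothesis, there is an $h\in A^p$ with $h=H$ on $\Z$ and
$\|h\|_p\le CM\|f\|_{p,\Z}$. Define
\begin{equation}\label{eq:u}
   u=\frac{v-h}{\Psi}=\frac{\mu}{\Psi}\left(v_1+\frac{H-h}{\mu}\right).
\end{equation}

On $\ID\setminus\Z$, the first expression shows that $u$ is locally
integrable and $\rho\,\dbar u=f$. On $D_a$ the second expression shows the
same, because $\mu/\Psi$ and $(H-h)/\mu$ are analytic there and
$\rho\,\dbar v_1=\Psi f/\mu$. These open sets cover $\ID$, so $u$ solves
\eqref{eq:dbar}.

Finally, $|\mu/\Psi|e^k\le C$ and $H-h$ vanishes on $\Z$. The second
expression and Corollary~\ref{cor:trace} therefore give
\[
   \|u\|_{p,\Z}\le C\|v_1\|_p+C\|H-h\|_p\le C(1+M)\|f\|_{p,\Z}. \qedhere
\]
\end{proof}

\begin{remark}
For the best constants, the two theorems show that $1+B\asymp1+M$, with
bounds depending only on $p$ and $r$. The solution \eqref{eq:u} is linear in
$f$ whenever $h$ is chosen linearly in its data. Theorem~\ref{thm:A} does
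not ask for linearity, and we do not recover the integral kernel constructed
in \cite{Lue03}.
\end{remark}

\section{The case $p<1$}\label{sec:small}

For $p<1$ the data must be locally integrable. Following \cite{Lue03}, fix
$0<R<1$, and for $1\le q<\infty$ put
\[
   m_q(f,z)=\left(\frac1{|D(z,R)|}\int_{D(z,R)}|f|^q\,dA\right)^{1/q},
   \qquad \|f\|_{p,q}=\|m_q(f,\cdot)\|_p .
\]
Constants may now depend on $R$ as well. The following is Theorem~5.1 of
\cite{Lue03}.

\begin{theorem}\label{thm:small}
Let $0<p<1$ and let $\Z$ be separated. The following are equivalent.
\begin{enumerate}
\item[(a)] $\Z$ is interpolating for $A^p$.
\item[(b)] For each $q\ge1$ there is a constant $B$ such that, whenever
$\|fe^k\|_{p,q}<\infty$, equation \eqref{eq:dbar} has a solution with
$\|u\|_{p,\Z}\le B\|fe^k\|_{p,q}$.
\item[(c)] The assertion in \textup{(b)} holds for some $q\ge1$.
\end{enumerate}
\end{theorem}

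Only the bound for $T$ has to be replaced.

\begin{lemma}\label{lem:Tsmall}
Let $0<p<1$ and $m>1+2/p$. If $\|F\|_{p,1}<\infty$, then
$F\rho^{m-1}\in L^1$ and $\|TF\|_p\le C\|F\|_{p,1}$.
\end{lemma}

\begin{proof}
Partition $\ID$ into Whitney squares $Q$ \cite[Chapter~VI, \S1]{Ste70}, so
that the side $\ell_Q$ is comparable to $\rho$ on $Q$. After a fixed number
of subdivisions, $Q\subset D(z,R)$ for every $z\in Q$. The mean $F_Q$ of
$|F|$ over $Q$ is then at most $Cm_1(F,z)$ for $z\in Q$, whence
\begin{equation}\label{eq:discrete}
   \sum_Q|Q|F_Q^p\le C\|F\|_{p,1}^p .
\end{equation}
In particular
$\int|F|\rho^{m-1}dA\le C\sum_Q|Q|^{1/p}F_Q\le C\|F\|_{p,1}$.

Fix $Q$, with center $z_Q$, and put
\[
   U_Q(z)=\int_Q|K(z,w)F(w)|\,dA(w),\qquad
   W(z)=\left(1+\frac{|z-z_Q|}{\ell_Q}\right)^{2/p}.
\]
For $w\in Q$, \eqref{eq:P} gives $|K(z,w)|W(z)\le CP_{m-2/p}(z,w)$, and so
$\int U_QW\,dA\le C|Q|F_Q$. Since $2/(1-p)>2$, we also have
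$\int W^{-p/(1-p)}dA\le C|Q|$. By H\"older's inequality,
\begin{equation}\label{eq:holder}
   \int_\ID U_Q^p\,dA\le\left(\int_\ID U_QW\,dA\right)^p
      \left(\int_\ID W^{-p/(1-p)}\,dA\right)^{1-p}\le C|Q|F_Q^p .
\end{equation}
Now use $|TF|^p\le\sum_QU_Q^p$ and \eqref{eq:discrete}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Assume (a), and fix $m>1+2/p$. By Lemma~\ref{lem:Tsmall}, the functions $v$
and $v_1$ in the proof of Theorem~\ref{thm:hard} solve the same equations as
before, and have $L^p$ norm at most
$C\|fe^k\|_{p,1}\le C\|fe^k\|_{p,q}$. The rest of that proof is valid for
every $p>0$, with the quasi-triangle inequality in place of the triangle
inequality. This gives (b), which implies (c).

Assume (c). In the proof of Theorem~\ref{thm:easy} we had $|f|e^k\le CG$, so
that proof applies once we know that $\|G\|_{p,q}\le C\|c\|_{l^p}$. If
$D(z,R)$ meets $D_a$, then $z\in D(a,R')$, where $R'=(R+2r)/(1+2rR)<1$.
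Hence
\[
   m_q(G,z)^p\le\sup_{D(z,R)}G^p\le\sum_{a\in\Z}|c_a|^p\chi_{D(a,R')}(z).
\]
Integrating gives the required bound, and (a) follows.
\end{proof}

\section{The standard weights}\label{sec:weights}

Let $\alpha>-1$. Replace $dA$ by $\rho^\alpha dA$ in the definition of
$\|\cdot\|_p$, and $\rho(a)^2$ by $\rho(a)^{2+\alpha}$ in that of $l^p(\Z)$.
Constants may now also depend on $\alpha$.

\begin{theorem}
With these changes, Theorems~\ref{thm:A} and~\ref{thm:small} remain true.
\end{theorem}

\begin{proof}
Since $\rho\asymp\rho(a)$ on disks $D(a,R)$ of fixed radius, only the bounds
for $T$ need checking. We take $m$ large, which also makes $F\rho^{m-1}$
integrable for the data $F$ in question. First we claim that
\begin{equation}\label{eq:weight}
   \int_\ID P_N(z,w)\rho(z)^t\,dA(z)\le C_{t,N}\,\rho(w)^t,
   \qquad t>-1,\quad N>1+\max(t,0).
\end{equation}
For $t\ge0$ this follows from $\rho(z)\le\rho(w)+2|z-w|$. For $t<0$ it
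follows from \eqref{eq:max} and $(\rho^t\chi_\ID)^*\le C\rho^t$. To see the
latter, consider a disk with center $w$ and radius $d$. If $d\le\rho(w)/4$,
then $\rho\ge\rho(w)/4$ on it. Otherwise $1-|z|<5d$ on it, and polar
coordinates bound the mean of $\rho^t\chi_\ID$ by
$Cd^{-1}\int_0^{5d}x^t\,dx\le C\rho(w)^t$.

For $p=1$, the boundedness of $T$ is \eqref{eq:weight} with $t=\alpha$. For
$p>1$, choose $\gamma>p$ with $\alpha\gamma/p>-1$. H\"older's inequality,
\eqref{eq:weight} and \eqref{eq:max} give
\[
   \int_\ID P_m(z,w)\rho(z)^{\alpha/p}|g(z)|\,dA(z)
   \le C\rho(w)^{\alpha/p}\bigl((|g|^{\gamma'})^*(w)\bigr)^{1/\gamma'} .
\]
As $\gamma'<p'$, the last factor has $L^{p'}(dA)$ norm at most a constant
times that of $g$. Duality then bounds $T$, as in Lemma~\ref{lem:T}.

For $p<1$, repeat the proof of Lemma~\ref{lem:Tsmall} with the measure
$\rho^\alpha dA$. Fix $N>1+\max(\alpha,0)$, replace the exponent $2/p$ in
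$W$ by $L=(N+1)(1-p)/p$, and take $m\ge L+N$. Then
\[
   |K(z,w)|W(z)\le CP_N(z,w)\quad(w\in Q),\qquad
   W(z)^{-p/(1-p)}\le C|Q|P_N(z,z_Q).
\]
By \eqref{eq:weight}, both \eqref{eq:discrete} and \eqref{eq:holder} hold
with $\ell_Q^\alpha|Q|$ in place of $|Q|$, and the bound for $T$ follows.
\end{proof}

\end{document}
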